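\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{eg}[prop]{Example}
\newtheorem{qn}[prop]{Question}

\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator\des{Des}
\DeclareMathOperator\ex{ex}

\title{Alternation is almost free: Growth rates of pattern-avoiding permutations with prescribed descents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We compare ordinary and alternating pattern avoidance for all patterns at once. First, we prove that if a pattern of length at least three has Stanley--Wilf limit $L$, then the alternating permutations avoiding it have growth rate at least $cL/(\log L\log\log L)^2$, where $c>0$ is an absolute constant. The bound extends to permutation classes closed under direct sums or skew sums, and we construct such classes in which a power of $\log L$ really is lost. Second, we treat arbitrary descent sets. Every descent set that occurs at all, and whose runs have length $L^{o(1)}$, is attained by at least an $L^{-o(n)}$ fraction of the avoiders of length $n$, uniformly in $n$ as $L\to\infty$. A similar bound holds when a separate pattern is prescribed for each short block of consecutive entries.
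\end{abstract}

\section{Introduction}

How many permutations of length $n$ avoid a given pattern $q$? Knuth~\cite{Knuth} answered this question for $q=231$ in his analysis of sorting by a stack, but exact answers remain rare. Much of the theory therefore consists of comparisons, either between two patterns or between two kinds of permutations that avoid the same pattern. The basic asymptotic invariant is provided by the following theorem, which was conjectured by Stanley and Wilf.

\begin{thm}[Marcus--Tardos~\cite{MT}, Arratia~\cite{Arratia}]\label{thm:MT}
For every pattern $q$, the limit $L(q)=\lim_{n\to\infty}|S_n(q)|^{1/n}$ exists and is finite.
\end{thm}

The Stanley--Wilf limit $L(q)$ varies enormously among patterns of a given length $k$. It equals $(k-1)^2$ for the monotone patterns~\cite{Regev}, whereas Fox~\cite{Fox} showed that it is exponential in a power of $k$ for almost all patterns.

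A parallel theory exists for alternating permutations. Patterns of length $3$ again lead to Catalan numbers; see Mansour~\cite{Mansour}. Lewis~\cite{Lewis2011,Lewis2012} counted the alternating avoiders of $1234$ and $2143$, and he proposed the study of other descent sets. Gowravaram and Jagadeesan~\cite{GJ} carried the first cases of the Backelin--West--Xin equivalences~\cite{BWX} over to alternating permutations, and Yan~\cite{Yan} proved the general case. In a related direction, Madras and Y{\i}ld{\i}r{\i}m~\cite{MY} studied alternating subsequences of random avoiders, and Borga and Penaguiao~\cite{BP} studied which frequencies of consecutive patterns avoiders can have.

These results leave open how the sizes of the two families are related for a general pattern. Write $L_2(q)$ for the growth rate of the alternating permutations that avoid $q$. Then $L_2(123)=2$ while $L(123)=4$, and $L_2(1234)=3\sqrt3$ while $L(1234)=9$. The natural ways of making a permutation alternate do not give a close comparison. Inserting entries may create the pattern, and passing to an alternating subsequence may discard most of the information.

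Our first main result, Theorem~\ref{thm:alt}, implies that
\[
\frac{c\,L(q)}{(\log L(q)\,\log\log L(q))^2}\;\le\; L_2(q)\;\le\; L(q)
\]
for every pattern $q$ of length at least $3$, with an absolute constant $c>0$. It applies to permutation classes closed under direct sums or skew sums. Our second main result, Theorem~\ref{thm:sharp}, gives such classes in which the ratio of the two growth rates is at least $(\log L)^{1/5}$. In this generality, the worst-case cost of alternation is thus a power of $\log L$. We do not determine that power, and we do not know whether any unbounded loss occurs for a single forbidden pattern. Our third main result, Theorem~\ref{thm:des}, shows that prescribing an entire descent set with runs of length at most $r$ costs at most a factor $2^{O(\sqrt{\log r\log L})}$ per entry.

Section~\ref{sec:defs} fixes notation. Section~\ref{sec:framework} introduces \emph{templates} and proves the Peeling Theorem, which takes an arbitrary member of a class apart and reassembles its subsequences into a permutation of a prescribed form. We apply it to alternating permutations in Section~\ref{sec:alt}, where we also settle a conjecture of~\cite{GJ} in the negative. Section~\ref{sec:sharp} contains the construction showing that a logarithmic loss is necessary. Section~\ref{sec:general} treats general descent sets and prescribed blocks, and Section~\ref{sec:open} lists some questions.

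\section{Definitions and background}\label{sec:defs}

Write $[n]=\{1,\dots,n\}$. Logarithms are to base $2$, and all implied constants are absolute. The \emph{pattern} of a sequence of distinct integers is the permutation with the same relative order. A permutation \emph{contains} the patterns of its subsequences and \emph{avoids} all others. The set of permutations of $[n]$ avoiding $q$ is $S_n(q)$. A \emph{factor} is a subsequence occupying consecutive positions.

The \emph{direct sum} $u\oplus v$ consists of a copy of $u$ followed by a copy of $v$ on larger values. In the \emph{skew sum} $u\ominus v$, the copy of $v$ has the smaller values. A \emph{class} is a set $\cC$ of permutations that includes every pattern contained in any of its members, and $\cC_n$ denotes the set of its members of length $n$.

We call a class \emph{closed} if it omits some permutation and is closed under at least one of $\oplus$ and $\ominus$. We fix one such operation and denote it by $*$. The numbers $|\cC_n|$ are then supermultiplicative. By Theorem~\ref{thm:MT} and Fekete's lemma, the \emph{growth rate} $L=\lim|\cC_n|^{1/n}$ exists, is finite, and satisfies
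\begin{equation}\label{eq:fekete}
|\cC_n|\le L^n\qquad\text{for all }n.
\end{equation}
No permutation is both a nontrivial direct sum and a nontrivial skew sum, so the avoiders of a single pattern $q$ form a closed class. If $q$ has length at least $3$, then $L(q)\ge4$.

The descent set of $w$ is $\des(w)=\{i\mid w_i>w_{i+1}\}$. For $D\subseteq[n-1]$, put
\[
\cC_n(D)=\{w\in\cC_n\mid\des(w)=D\}.
\]
A \emph{run} is a maximal increasing or decreasing factor with at least two entries, so neighboring runs share an entry. For $r\ge2$, we say that $D$ is \emph{$r$-bounded} if the runs of a permutation with descent set $D$ have at most $r$ entries each. The $2$-bounded descent sets are those of the \emph{alternating} permutations $w_1<w_2>w_3<\cdots$ and of the \emph{reverse alternating} permutations $w_1>w_2<w_3>\cdots$.

Following~\cite{GJ}, a permutation has \emph{descent type $r$} if its descents are exactly the multiples of $r$ in $[n-1]$. We write $D^r_n(q)$ for the set of members of $S_n(q)$ of descent type $r$, and $A_n(q)=D_n^2(q)$.

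\section{The template framework}\label{sec:framework}

Throughout this section, $\cC$ is a closed class with growth rate $L\ge4$. A template describes a family of permutations that can be built from left to right by means of $*$.

\begin{definition}
A \emph{template} of length $n$ and \emph{mesh} $g$ consists of integers $0=z_0<z_1<\dots<z_p=n$ with $z_{i+1}-z_i\le g$, together with sets $F_{ij}\subseteq\cC_{z_j-z_i}$ for $0\le i<j\le p$. We require that each $F_{i,i+1}$ be nonempty, and that $u*v\in F_{il}$ whenever $u\in F_{ij}$ and $v\in F_{jl}$.
\end{definition}

\begin{eg}\label{eg:des}
Let $D\subseteq[n-1]$ be $r$-bounded. Take $z_1,\dots,z_{p-1}$ to be the elements of $D$ if $*$ is $\ominus$, and the elements of $[n-1]\setminus D$ if $*$ is $\oplus$. Let $F_{ij}$ consist of the members of $\cC_{z_j-z_i}$ with descent set
\[
\{d-z_i\mid d\in D,\ z_i<d<z_j\}.
\]
Between consecutive $z_i$ the prescribed behavior is monotone, so $z_{i+1}-z_i\le r$. The sets $F_{i,i+1}$ are nonempty if $\cC_n(D)$ is nonempty, and also if $\cC$ includes both monotone permutations of length $r$. In either case we obtain a template of mesh $r$ with $F_{0p}=\cC_n(D)$.
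\end{eg}

The property that we need from a template is that a permutation with no long usable subsequence can be recovered cheaply after it has been split into parts.

\begin{definition}
Fix a template of mesh $g$, integers $K\ge\max(g,2)$ and $B\ge2$, and a real number $\Lambda\ge1$. A permutation $v\in\cC_m$ is \emph{$i$-poor} if there is an index $j>i$ with $z_j-z_i\le2m/K$ such that $v$ contains no member of $F_{ij}$.

A \emph{$B$-splitting} of $[m]$ is a list of $B$ possibly empty sequences that together use each element of $[m]$ once. A permutation of $[m]$ is \emph{compatible} with it if all $B$ sequences are among its subsequences. The template is \emph{$(K,B,\Lambda)$-splittable} if, for every $i<p$, every $m\ge Kg$, and every $B$-splitting of $[m]$, at most $\Lambda^m/2$ compatible members of $\cC_m$ are $i$-poor.
\end{definition}

We also use a coarse picture of a permutation. Given an integer $t$, cut the positions of $w$ into consecutive \emph{windows} of size $t$ and its values into consecutive \emph{bands} of size $t$; the last window and the last band may be shorter. The \emph{$t$-contraction} of $w$ is the $0$--$1$ matrix recording which windows contain entries from which bands.

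\begin{prop}\label{prop:contract}
There is an integer $t$ with $2\le t\le L^{67}$ such that, for every $n$, the members of $\cC_n$ have at most $2^{16n}$ different $t$-contractions.
\end{prop}

This proposition is essentially known: it combines Klazar's counting argument~\cite{Klazar} with Cibulka's polynomial comparison of F\"uredi--Hajnal and Stanley--Wilf limits~\cite{Cibulka}. Appendix~\ref{app} gives a proof for closed classes. We fix this value of $t$.

\subsection{The peeling procedure}

\begin{thm}[Peeling Theorem]\label{thm:peel}
Suppose that a template of length $n$ is $(K,B,\Lambda)$-splittable, and let $R=3\lceil\log_Bt\rceil$. Then
\[
|\cC_n|\le\bigl(2^{22}K^2\Lambda^R\bigr)^n\,|F_{0p}|.
\]
\end{thm}

The proof occupies the rest of this section. We remove a long subsequence fitting the next part of the template whenever we can. When we cannot, the permutation is poor, and we split it. Splitting down to single entries in the obvious way would take about $\log n$ rounds, which is too many. The contraction lets us finish in $R$ rounds, independently of $n$.

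Fix $w\in\cC_n$, let $G$ be its $t$-contraction, and put $\rho=\lceil\log_Bt\rceil$. Say that two distinct bands \emph{conflict} if some window contains entries of both. A band meets at most $t$ windows and a window meets at most $t$ bands, so each band conflicts with fewer than $t^2$ others. Color the bands greedily with strings in $[B]^{2\rho}$ so that conflicting bands get different colors. The \emph{address} of a value is the string in $[B]^R$ formed by the color of its band, followed by $\rho$ digits identifying the value within its band. All addresses are determined by $G$.

The procedure maintains a collection of disjoint nonempty subsequences of $w$, called \emph{pieces}, and an index $i$. It produces an \emph{output} and a \emph{record}. Initially the only piece is $w$, the index $i$ is $0$, the output is empty, and the record consists of $G$.

In round $h=1,\dots,R$, we take the pieces present at the start of the round in order of their least values. A piece $v$ of length $m$ is treated as follows.

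\begin{enumerate}
\renewcommand{\labelenumi}{\textbf{Case \arabic{enumi}.}}
\setlength{\itemindent}{1.5em}
\item If $m<Kg$, record the pattern of $v$ and discard $v$.

\item Suppose that $m\ge Kg$ and the pattern of $v$ is not $i$-poor. Let $j$ be the least index for which $\ell=z_j-z_i$ is at least $m/K$. Choose the lexicographically first subsequence of $v$ whose pattern lies in $F_{ij}$. Record the case number and the sets of positions and values of this subsequence, both relative to $v$. Append its pattern to the output using $*$, replace $i$ by $j$, and delete the subsequence from $v$. Treat what remains of $v$ again in the same round.

\item Suppose that $m\ge Kg$ and the pattern of $v$ is $i$-poor. Divide $v$ into $B$ subsequences according to the $h$th digit of the address. After relabeling the values of $v$ by $[m]$, these form a $B$-splitting. Record the case number and the lexicographic rank of the pattern of $v$ among the compatible $i$-poor permutations. The nonempty subsequences become pieces for the next round.
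\end{enumerate}

Case 2 is well defined. Exactly $z_i$ entries have been sent to the output, and none of them is in $v$, so $z_i+m\le n$. Hence $j$ exists, and $\ell<m/K+g\le2m/K$. Since the pattern of $v$ is not $i$-poor, the required subsequence exists.

There is one additional step, taken just after round $2\rho$. For each window and band corresponding to a $1$ of $G$, we record how many of their common entries still belong to a piece. We then divide every piece into its restrictions to the individual bands.

After round $R$, the entries of a piece share both a band and an address, so every piece is a single entry. We finish by appending fixed members of $F_{i,i+1},\dots,F_{p-1,p}$ to the output. The output now belongs to $F_{0p}$.

\begin{lemma}\label{lem:decode}
The record and the output determine $w$.
\end{lemma}

\begin{proof}
Reading the record forward, we know at each moment the index $i$ and the set of values of every piece. Indeed, $G$ determines the addresses, and each deletion is recorded. We now recover the order of each piece by running the procedure backward.

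The final pieces are single entries, and the pieces discarded in Case 1 have recorded patterns. In Case 2, the pattern of the deleted subsequence appears in positions $z_i+1,\dots,z_j$ of the output. Its values and positions are recorded, so it can be reinserted. In Case 3, the $B$ subsequences and the recorded rank determine the piece.

It remains to undo the division into bands. Just before that step, all surviving entries of a given band lie in one piece, and the bands represented in a piece all have the same color. From the order of the surviving entries of a band and the recorded counts, we find the window of each such entry. No window contains entries of two bands of the same color. The order of the whole piece is therefore determined.
\end{proof}

\begin{lemma}\label{lem:records}
There are at most $(2^{22}K^2\Lambda^R)^n$ records.
\end{lemma}

\begin{proof}
A record is a sequence of choices. The earlier choices determine whether the record has ended and, if not, the range of the next choice. We bound the product of the sizes of these ranges along any one record.

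The matrix $G$ has at most $2^{16n}$ possibilities. The counts recorded after round $2\rho$ are at most $n$ nonnegative integers with sum at most $n$, giving at most $4^n$ possibilities. An application of Case 1 contributes $m!\le(Kg)^m\le K^{2m}$. An application of Case 2 contributes
\[
2\binom m\ell^2\le2(eK)^{2\ell}\le(15K^2)^\ell.
\]
Each entry is discarded or deleted at most once, so these two cases contribute at most $(15K^2)^n$ altogether. An application of Case 3 contributes at most $2\cdot\Lambda^m/2=\Lambda^m$. The pieces split in one round are disjoint, so Case 3 contributes at most $\Lambda^{Rn}$ altogether.

The product is thus at most $X=(2^{22}K^2\Lambda^R)^n$. If every choice is made uniformly at random from its range, then each record arises with probability at least $1/X$. These events are disjoint, so there are at most $X$ records.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:peel}]
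By Lemma~\ref{lem:decode}, the map sending $w$ to its record and output is injective. The output lies in $F_{0p}$, and Lemma~\ref{lem:records} bounds the number of records.
\end{proof}

\section{Alternating permutations}\label{sec:alt}

We now show that the templates of Example~\ref{eg:des} are splittable. The two lemmas below are stated for all $r$, since we use them again in Section~\ref{sec:general}.

\subsection{The structure of poor permutations}

For $r=2$, the first lemma is a form of the familiar relation between runs and alternating subsequences; see~\cite{Stanley}.

\begin{lemma}\label{lem:factors}
Let $E\subseteq[\ell-1]$ be $r$-bounded, and suppose that $v$ has no subsequence of length $\ell$ with descent set $E$. Then $v$ is a concatenation of $2\ell$ possibly empty factors, of which the $a$th avoids $12\cdots r$ if $a\equiv1,2\pmod4$ and avoids $r\cdots21$ otherwise.
\end{lemma}

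\begin{proof}
Remove from $v$ the shortest prefix containing $12\cdots r$, then the shortest prefix of the remainder containing $r\cdots21$, and continue alternately for as long as possible.

Suppose that at least $\ell$ prefixes are removed. The case $\ell=1$ is immediately contradictory, so let $\ell\ge2$. The set $E$ prescribes at most $\ell-1$ runs, alternately increasing and decreasing, each with between $2$ and $r$ entries. Starting in the first or the second prefix, as appropriate, choose monotone subsequences of these lengths in successive prefixes. Where an increasing subsequence is followed by a decreasing one, keep only the larger of the two adjacent endpoints. Where a decreasing subsequence is followed by an increasing one, keep only the smaller. The entry kept is a valid endpoint for both runs. We obtain a subsequence of length $\ell$ with descent set $E$, a contradiction.

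Hence at most $\ell-1$ prefixes are removed. Cut each one just before its last entry. The resulting factors, the final remainder, and enough empty factors form the required decomposition.
\end{proof}

\begin{lemma}\label{lem:count}
Fix a $B$-splitting of $[m]$ and patterns $q_1,\dots,q_{2M}$ of length at least $2$ with $L(q_a)\le\lambda$. At most
\[
\binom{m+2BM-1}{m}\lambda^m
\]
compatible permutations are concatenations of $2M$ possibly empty factors whose $a$th factor avoids $q_a$.
\end{lemma}

\begin{proof}
Specify how many entries of each of the $B$ sequences lie in each factor. These are $2BM$ nonnegative integers with sum $m$. They determine the set of values of every factor, because each sequence is distributed among the factors in order. By~\eqref{eq:fekete}, a factor of length $m_a$ has at most $\lambda^{m_a}$ possible patterns.
\end{proof}

Consider the template of Example~\ref{eg:des} and put $M=\lfloor2m/K\rfloor$. An $i$-poor member of $\cC_m$ satisfies the hypothesis of Lemma~\ref{lem:factors} for some $\ell\le M$. Thus, for $m\ge Kr$, the number of $i$-poor permutations compatible with a given $B$-splitting is at most
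\begin{equation}\label{eq:poor}
\binom{m+2BM-1}{m}(r-1)^{2m}.
\end{equation}

\subsection{Alternation costs only a logarithmic factor}

When $r=2$, the last factor of~\eqref{eq:poor} equals $1$. Splitting can then be made so cheap that all $R$ rounds together cost only a constant per entry.

\begin{thm}\label{thm:alt}
There is an absolute constant $c>0$ with the following property. If $\cC$ is a closed class with growth rate $L\ge4$, and $D\subseteq[n-1]$ is the alternating or reverse alternating descent set, then
\[
|\cC_n(D)|\ge\left(\frac{c}{(\log L\,\log\log L)^2}\right)^{\!n}|\cC_n|.
\]
\end{thm}

\begin{proof}
Since $L>1$, the class includes $12$ and $21$. Example~\ref{eg:des} therefore gives a template of mesh $2$. Take $B=2$, so that $R=3\lceil\log t\rceil\ge3$, and let $K=\lceil R\log R\rceil$. Then $5\le K\le R^2$.

Let $m\ge2K$. The function $y\mapsto(e(m+y)/y)^y$ is increasing and $4M\le8m/K$. Hence~\eqref{eq:poor} is at most
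\[
\binom{m+4M}{4M}\le\bigl(e(K/8+1)\bigr)^{8m/K}\le K^{8m/K}\le\tfrac12K^{9m/K}.
\]
The template is thus $(K,2,\Lambda)$-splittable with $\Lambda=K^{9/K}$, and
\[
\log\Lambda^R=\frac{9R\log K}{K}\le\frac{9\log K}{\log R}\le18.
\]
Theorem~\ref{thm:peel} gives $|\cC_n|\le(2^{40}K^2)^n|\cC_n(D)|$. Finally, $t\le L^{67}$ implies that $K=O(\log L\log\log L)$.
\end{proof}

\subsection{Applications to single patterns}

To pass to growth rates, we adapt the supermultiplicativity argument of~\cite{Arratia}.

\begin{lemma}\label{lem:limit}
Let $r\ge2$, and let $q$ be a pattern of length at least $3$ that is not an increasing pattern of length at most $r$. Then $L_r(q)=\lim_{n\to\infty}|D_n^r(q)|^{1/n}$ exists.
\end{lemma}

\begin{proof}
Let $*$ be an operation preserving $q$-avoidance. Let $e_m$ count the members of $S_{rm}(q)$ whose descents are exactly the positions congruent to $0$ modulo $r$ if $*$ is $\ominus$, and to $-1$ modulo $r$ if $*$ is $\oplus$. These numbers are supermultiplicative. They are also positive: use a skew sum of increasing permutations of length $r$ in the first case, and a direct sum of copies of $1$ and $21$ in the second. Hence $e_m^{1/(rm)}$ converges.

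Deleting at most $r$ entries at the ends of a member of $D_n^r(q)$ leaves a pattern counted by $e_{\lfloor(n-1)/r\rfloor}$. Conversely, if $v$ is counted by $e_{\lceil n/r\rceil}$, then $v$ in the first case, or $1\oplus v$ in the second, avoids $q$ and has descent type $r$. It can be truncated to length $n$. It follows that
\[
(n+r)^{-r}e_{\lceil n/r\rceil}\le|D_n^r(q)|\le n^re_{\lfloor(n-1)/r\rfloor}.\qedhere
\]
\end{proof}

Taking $n$th roots in Theorem~\ref{thm:alt} now gives the inequality announced in the introduction.

\begin{cor}\label{cor:alt}
For every pattern $q$ of length at least $3$,
\[
\frac{c\,L(q)}{(\log L(q)\,\log\log L(q))^2}\le L_2(q)\le L(q).
\]
\end{cor}

Every estimate for Stanley--Wilf limits therefore has an alternating counterpart. For instance, Fox~\cite[Theorem 2]{Fox} proved that $L(q)\ge2^{\Omega((k/\log k)^{1/4})}$ for a proportion $1-o(1)$ of the patterns of length $k$, whereas $L(k\cdots21)=(k-1)^2$.

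\begin{cor}\label{cor:dec}
For almost all patterns $q$ of length $k$, we have $L_2(q)\ge2^{\Omega((k/\log k)^{1/4})}$. In particular, for these $q$ and large $k$, the ratio $|A_n(q)|/|A_n(k\cdots21)|$ grows exponentially with $n$.
\end{cor}

\begin{remark}
Conjecture 8.3 of~\cite{GJ} asserts that the decreasing pattern is extremal for alternating avoidance. It is printed with the inequality $|A_n(q)|\ge|A_n(k\cdots21)|$, but the supporting case $n=2k-2$ proved there has the opposite sign. The intended claim is thus that the decreasing pattern is the easiest to avoid. Corollary~\ref{cor:dec} shows that this fails for almost every $q$.
\end{remark}

\section{The logarithmic loss is necessary for closed classes}\label{sec:sharp}

One might expect the denominator in Theorem~\ref{thm:alt} to be an artifact of the proof. We show that it cannot be replaced by a constant.

\begin{thm}\label{thm:sharp}
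There are closed classes $\cC$ with arbitrarily large growth rate $L$ such that
\[
|\cC_n(D)|\le\left(\frac{L}{(\log L)^{1/5}}\right)^{\!n}
\]
for every $n$ and every $2$-bounded set $D\subseteq[n-1]$.
\end{thm}

The idea is to let each value choose among $s$ types of positions, where different types produce increasing runs of very different lengths. An alternating subsequence must thin out these runs, and no way of doing so makes good use of more than about $\sqrt s$ types at once.

Let $s$ be a large integer, and set
\[
Q=s^4,\qquad N_a=Q^{s-a}\ \ (a\in[s]),\qquad J=\prod_{a=1}^s\{0,\dots,N_a-1\},\qquad b=|J|,\qquad\Delta=s^3b.
\]
Our set of values is $X=J\times\{0,\dots,Q^s-1\}$, ordered lexicographically. It is a union of $b$ intervals $\{j\}\times\{0,\dots,Q^s-1\}$, which we call \emph{strips}.

A \emph{block} of \emph{type} $a$ is a pair $(a,\beta)$ with $0\le\beta<N_a$. Blocks are ordered lexicographically, and each consists of $\Delta$ ordered \emph{slots}. A value $x=(j,i)$ has one \emph{associated} block of each type, namely $(a,\beta_a(x))$, where
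\[
\beta_a(x)=\bigl(\lfloor i/Q^a\rfloor+j_a\bigr)\bmod N_a.
\]
We use two features of this definition. First, the values associated with a given block form one interval in each strip. Second, for uniformly random $x\in X$, the numbers $\beta_1(x),\dots,\beta_s(x)$ are independent and uniform, as one sees by fixing $i$.

An \emph{assignment} $f$ sends each value to a slot in one of its associated blocks. Let $w_f$ be the permutation obtained by reading the slots in order and listing the values in each slot increasingly. Let $\cC$ consist of all direct sums of patterns contained in the permutations $w_f$. This is a class, it is closed under $\oplus$, and it omits all sufficiently long decreasing permutations.

\begin{lemma}\label{lem:large}
The growth rate of $\cC$ is at least $s\Delta/4$.
\end{lemma}

\begin{proof}
There are $(s\Delta)^{|X|}$ assignments. The number of slots is $\Delta\sum_aN_a\le2s^3bQ^{s-1}\le|X|$, so there are at most $4^{|X|}$ ways to specify how many values each slot receives. These numbers and $w_f$ determine $f$. Hence $|\cC_{|X|}|\ge(s\Delta/4)^{|X|}$, and~\eqref{eq:fekete} applies.
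\end{proof}

\begin{lemma}\label{lem:small}
If $s$ is large, then for every $n$ at most $(600\sqrt s\,\Delta)^n$ permutations of length $n$ are contained in some $w_f$ and have no increasing factor of length $3$.
\end{lemma}

\begin{proof}
For each such permutation, fix a subsequence of some $w_f$ that realizes it. It has at most two entries in each slot, and hence at most $2\Delta$ in each block. The \emph{type} of an entry is the type of the block containing it.

Call a block \emph{heavy} if it contains at least $\Delta/s=s^2b$ entries of the subsequence. There are at most $n/(s^2b)$ heavy blocks. Entries in the other blocks are \emph{light}. For $x\in X$, let $H(x)$ be the set of types $a$ for which $(a,\beta_a(x))$ is heavy.

We first show that an entry of a heavy block usually has few possible types. Suppose that some block is heavy, so that $n\ge b$. Define the integer $\tau$ by
\[
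\Delta Q^{s-\tau-1}<n\le\Delta Q^{s-\tau},
\]
and put $h=\lceil2\sqrt s\,\rceil$. The number of entries of type at least $\tau+2$ is at most
\[
2\Delta\sum_{a\ge\tau+2}Q^{s-a}\le4\Delta Q^{s-\tau-2}<4n/Q.
\]
The proportion of blocks of type $a$ that are heavy is at most $ns/(\Delta N_a)\le sQ^{a-\tau}$. By independence and a union bound over sets of $h$ types, the number of $x\in X$ for which $H(x)$ has at least $h$ elements smaller than $\tau$ is at most
\[
bQ^s\cdot s^h\cdot s^hQ^{-(1+2+\dots+h)}\le bQ^{s-h(h-1)/2}\le n/Q.
\]
Here we used $h(h-1)/2\ge2s-\sqrt s\ge s+1$.

Call an entry of a heavy block \emph{exceptional} if it is counted in either of the last two displays, and \emph{ordinary} otherwise. There are at most $5n/Q$ exceptional entries. The type of an ordinary entry $x$ belongs to $\{a\in H(x)\mid a\le\tau+1\}$, a set of size at most $h+1$.

We now encode the permutation by the following data. In (b)--(e), the entries are listed in increasing order of value.
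\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item The numbers of entries in the nonempty blocks, from left to right. There are at most $2^n$ choices.

\item Whether each entry is light, exceptional, or ordinary. There are at most $3^n$ choices.

\item The set $H(x)$ for each entry $x$. Each heavy block is associated with $b$ intervals of values. So, starting from the empty set, this list of sets is produced by at most $2b\cdot n/(s^2b)=2n/s^2$ insertions and deletions of single types. Each change is specified by an element of $[n]\times[s]$. This gives at most $(es^3/2)^{2n/s^2}\le2^n$ choices.

\item The type of each entry. There are $s$ choices for each light entry, at most $h+1$ for each ordinary entry, and at most $s^{5n/Q}\le2^n$ for all exceptional entries together.

\item For each entry $x=(j,i)$, of type $a$ say, whether $\lfloor i/Q^a\rfloor+j_a\ge N_a$. If so, we say that $x$ is \emph{wrapped}. There are at most $2^n$ choices.

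\item For each nonempty block, the pattern of its entries and the number of them in each strip. For a block with $k$ entries, there are at most $k!\binom{b+k-1}{k}\le(b+k)^k$ choices. This is at most $(3\Delta)^k$ for a heavy block and at most $(2\Delta/s)^k$ for any other block.
\end{enumerate}

These data determine the permutation. Indeed, (f) gives the total number of entries in each strip, and hence the strip of each entry in value order. Since blocks are ordered by type, (a) and (d) give the type of each nonempty block. Now fix a strip and a type. List the corresponding wrapped entries increasingly, followed by the unwrapped ones increasingly. In this order they fill the blocks of that type from left to right, in the amounts given by (f). We therefore know which entries lie in each block, and (f) gives their order.

In (d) and (f), a light entry contributes a factor of at most $s\cdot2\Delta/s=2\Delta$. Any other entry contributes at most $3\Delta(h+1)$, apart from the common factor $2^n$ in (d). The number of encodings is consequently at most
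\[
\bigl(48\cdot3\Delta(h+1)\bigr)^n\le(600\sqrt s\,\Delta)^n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
A member of $\cC_n(D)$ is a direct sum of permutations of the kind counted in Lemma~\ref{lem:small}. There are at most $2^n$ choices for their lengths, so $|\cC_n(D)|\le(1200\sqrt s\,\Delta)^n$.

On the other hand, $\log b\le2s^2\log s$, so $\log(s\Delta/4)\le3s^2\log s$. The function $y/(\log y)^{1/5}$ is eventually increasing. For large $s$, Lemma~\ref{lem:large} therefore gives
\[
\frac{L}{(\log L)^{1/5}}\ge\frac{s\Delta}{4(3s^2\log s)^{1/5}}\ge1200\sqrt s\,\Delta.\qedhere
\]
\end{proof}

\section{Generalized alternating permutations}\label{sec:general}

For longer runs, a round of splitting no longer has negligible cost. We compensate by splitting into many parts at once, which reduces the number of rounds.

\subsection{Arbitrary descent sets with bounded runs}

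The following theorem requires no periodicity of the descent set.

\begin{thm}\label{thm:des}
There is an absolute constant $C$ with the following property. Let $\cC$ be a closed class with growth rate $L\ge4$, and let $D\subseteq[n-1]$ be $r$-bounded. If $\cC_n(D)$ is nonempty, then
\[
|\cC_n(D)|\ge2^{-Cn\sqrt{\log r\log L}}\,|\cC_n|.
\]
\end{thm}

\begin{proof}
If $r>L$, the claim follows from~\eqref{eq:fekete} for any $C\ge1$. Suppose that $r\le L$, and use the template of Example~\ref{eg:des}. Put
\[
\xi=\sqrt{\log r\log L},\qquad B=\lceil2^\xi\rceil,\qquad K=4B.
\]
Then $K\ge B\ge r$. For $M=\lfloor2m/K\rfloor$ we have $2BM\le m$, so~\eqref{eq:poor} is at most
\[
\binom{2m-1}{m}r^{2m}\le\tfrac12(4r^2)^m.
\]
Hence the template is $(K,B,\Lambda)$-splittable with $\Lambda=4r^2$. We have $\log K=O(\xi)$ and
\[
R\log\Lambda\le3\left(\frac{67\log L}{\xi}+1\right)\cdot4\log r=O(\xi).
\]
Since $\xi>1$, Theorem~\ref{thm:peel} gives the result.
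\end{proof}

\begin{cor}\label{cor:type}
Under the hypotheses of Lemma~\ref{lem:limit},
\[
L(q)\,2^{-C\sqrt{\log r\log L(q)}}\le L_r(q)\le L(q).
\]
In particular, if $L(q)\to\infty$ and $r=L(q)^{o(1)}$, then $L_r(q)=L(q)^{1-o(1)}$.
\end{cor}

\begin{remark}
The condition $r=L(q)^{o(1)}$ cannot be relaxed to $r\le L(q)^\varepsilon$ for any fixed $\varepsilon>0$. Let $q$ be the decreasing pattern of length $d+1$, so that $L(q)=d^2$. A member of $D^r_n(q)$ can be colored with $d$ colors so that each color forms an increasing subsequence. It is determined by the color of each value and the multiset of colors in each increasing run. For $r\le d$, this yields
\[
L_r(q)\le d\binom{r+d-1}{r}^{1/r}\le\frac{2e\,L(q)}{r}.
\]
\end{remark}

\subsection{Prescribed patterns in consecutive blocks}

The Peeling Theorem can also impose the complete relative order of short blocks of entries. Here we use Fox's upper bound~\cite[Theorem 3]{Fox}, which states that $L(q)\le2^{O(k)}$ for every pattern $q$ of length $k$.

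\begin{thm}\label{thm:blocks}
There is an absolute constant $C'$ with the following property. Let $\cC$ be a closed class with growth rate $L\ge4$, let $k\ge2$, and let $u_1,\dots,u_p\in\cC_k$. Put $n=kp$. Then at least
\[
2^{-C'n\sqrt{k\log L}}\,|\cC_n|
\]
permutations $w\in\cC_n$ are such that $w_{(i-1)k+1}\cdots w_{ik}$ has pattern $u_i$ for every $i\in[p]$.
\end{thm}

\begin{proof}
Let $z_i=ik$, and let $F_{ij}$ consist of the members of $\cC_{(j-i)k}$ whose successive blocks have patterns $u_{i+1},\dots,u_j$. This is a template of mesh $k$. In particular $F_{0p}$ is nonempty, so by~\eqref{eq:fekete} we may assume that $k\le\log L$. Put $\xi=\sqrt{k\log L}$, $B=\lceil2^\xi\rceil$, and $K=4B\ge k$.

Let $v\in\cC_m$ be $i$-poor, as witnessed by $j$, and let $M=\lfloor2m/K\rfloor$. Remove the shortest prefix of $v$ containing $u_{i+1}$, then the shortest prefix of the remainder containing $u_{i+2}$, and so on. This process fails at or before $u_j$, and $j-i\le M$. Cutting each prefix before its last entry, we write $v$ as a concatenation of at most $2M$ factors avoiding $u_{i+1},u_{i+1},u_{i+2},u_{i+2},\dots$ in turn. Pad the factors with empty ones, and the list of patterns arbitrarily, to length $2M$.

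Lemma~\ref{lem:count} applies with $\lambda=2^{O(k)}$. Since $2BM\le m$, the template is $(K,B,4\lambda)$-splittable. Both $\log K$ and $R\log(4\lambda)$ are $O(\xi)$, so Theorem~\ref{thm:peel} completes the proof.
\end{proof}

\section{Future directions and open problems}\label{sec:open}

The classes constructed in Section~\ref{sec:sharp} are not defined by a single forbidden pattern, and single patterns may behave better.

\begin{qn}
Is there a constant $c>0$ such that $L_2(q)\ge cL(q)$ for every pattern $q$ of length at least $3$? The patterns of length $3$ show that $c$ cannot exceed $1/2$.
\end{qn}

For closed classes, Theorems~\ref{thm:alt} and~\ref{thm:sharp} place the optimal exponent of $\log L$ between $1/5$ and $2$. It would be interesting to find it. For longer runs, even the form of the answer is unknown.

\begin{qn}
For fixed $r\ge3$, can the factor $2^{C\sqrt{\log r\log L}}$ in Theorem~\ref{thm:des} be replaced by a power of $\log L$?
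\end{qn}

Finally, doubly alternating permutations, which alternate together with their inverses, seem to need a new idea. We know of no analogue of Lemma~\ref{lem:factors} for them.

\begin{qn}
Do the doubly alternating permutations avoiding $q$ have growth rate $L(q)^{1-o(1)}$ as the length of $q$ tends to infinity?
\end{qn}

\appendix

\section{Proof of Proposition~\ref{prop:contract}}\label{app}

We follow the methods of~\cite{MT,Cibulka,Klazar}. Call a $0$--$1$ matrix \emph{admissible} if any set of its ones lying in distinct rows and distinct columns forms a permutation in $\cC$. Admissibility is preserved by taking submatrices and by merging consecutive rows or columns, where a merged entry is $1$ if any of its constituents is. In particular, contractions of members of $\cC$ are admissible. Let $\ex(N)$ be the largest number of ones in an admissible $N\times N$ matrix, and put
\[
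\mu(N)=\lceil2\sqrt{LN}\,\rceil\le3\sqrt{LN}.
\]

\begin{lemma}\label{lem:rows}
An admissible matrix with $N$ columns has fewer than $\mu(N)$ rows containing at least $2\mu(N)$ ones. The same holds with rows and columns exchanged. Consequently, $\ex(N)\le9\sqrt L\,N^{3/2}$.
\end{lemma}

\begin{proof}
Write $\mu=\mu(N)$, and suppose that $\mu$ rows each contain at least $2\mu$ ones. There are at least $\mu^\mu$ ways to select a one from each of these rows using distinct columns. A selection is determined by its set of columns and the permutation that it forms. Thus
\[
\mu^\mu\le\binom N\mu L^\mu\le(eNL/\mu)^\mu,
\]
which contradicts $\mu^2\ge4LN$. The argument for columns is the same. It follows that $\ex(N)\le\mu N+2\mu N\le9\sqrt L\,N^{3/2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:contract}]
Let $u=\lceil2^{33}L^5\rceil$, $\mu=\mu(u)$, and $t=4u^3$. Since $L\ge4$, we have $u\le L^{22}$ and $t\le L^{67}$. Also $\mu\le u$, and Lemma~\ref{lem:rows} gives
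\[
\ex(2\mu)\le9\sqrt L\,\bigl(6\sqrt{Lu}\bigr)^{3/2}\le133L^{5/4}u^{3/4}\le u/2.
\]

Divide an admissible $uN\times uN$ matrix into $u\times u$ squares. At most $\ex(N)$ squares are nonzero. Call a square \emph{wide} if its ones occupy at least $2\mu$ columns, and \emph{tall} if they occupy at least $2\mu$ rows. Within one column of squares, merge the rows of each square and apply Lemma~\ref{lem:rows}. This shows that fewer than $\mu$ of these squares are wide. Likewise, each row of squares has fewer than $\mu$ tall squares. A square that is neither wide nor tall has at most $\ex(2\mu)$ ones. Therefore
\[
\ex(uN)\le\frac u2\ex(N)+2\mu u^2N.
\]
Induction gives $\ex(u^j)\le4\mu u\cdot u^j$ for all $j\ge0$. Rounding $N$ up to a power of $u$, we obtain $\ex(N)\le4\mu u^2N\le tN$.

Let $T(N)$ be the number of admissible $N\times N$ matrices. Merging rows and columns in pairs shows that $T(2N)\le15^{\ex(N)}T(N)$. Since $T(1)=2$, it follows that $T(2^j)\le16^{t2^j}$, and hence that $T(N)\le16^{2tN}$ for all $N$.

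If $n\ge t$, the $t$-contractions of members of $\cC_n$ are admissible matrices of order $\lceil n/t\rceil\le2n/t$. There are therefore at most $16^{4n}=2^{16n}$ of them. If $n<t$, there is only one.
\end{proof}

\end{document}
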